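# A sharp obstruction to complete spacelike translators in Lorentzian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer, Martín and Sánchez ruled out complete spacelike translating solitons in $(M\times\mathbb R,\,g_M-dt^2)$ under three hypotheses: nonnegative Ricci curvature, a lower sectional curvature bound, and a growth bound on the mean curvature. We remove the last two and replace the first by a sharp condition. There is no complete translating graph of speed $c$ if $\int_M e^{-cr}\,dV<\infty$, and the converse holds on a large class of rotationally symmetric manifolds. If $\operatorname{Ric}_M\ge-(n-1)\kappa^2$, there is no complete immersed translator of speed $c>(n-1)\kappa$. This threshold is optimal, and above it we bound the distance to the metric boundary explicitly. We also strengthen the Omori–Yau principle of Ferrer, Martín and Sánchez, and show that it becomes false if the growth bound is dropped.

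## 1. Introduction

Manifolds are smooth, connected and without boundary. Throughout, $(M^n,g_M)$ is complete, $n\ge2$, $c>0$ and $\kappa\ge0$. We write $r$ for the distance in $M$ from a point $o$, and $B_R=\{r<R\}$.

Let $F=(\pi,h):\Sigma^n\to(M\times\mathbb R,\ \bar g=g_M-dt^2)$ be a spacelike immersion. Let $g$ be the induced metric, $\nu$ the future unit normal, and $H\nu$ the non-normalized mean curvature vector. The symbols $\nabla,\Delta$ refer to $g$, and $\rho$ is the $g$-distance from a fixed point. The function $\Theta=-\bar g(\nu,\partial_t)$ satisfies
$$\Theta^2=1+|\nabla h|^2,\qquad \Delta h=H\Theta. \tag{1}$$
The hypersurface is a *$c$-translator* if $H=c\Theta$, and it is *complete* if $g$ is complete. For the graph of $u:M\to\mathbb R$, with $D$ and $\operatorname{div}$ taken on $M$,
$$g=g_M-du^2,\qquad \Theta=(1-|Du|^2)^{-1/2},\qquad H=\operatorname{div}(\Theta Du).$$

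For $a\in\mathbb R$ put $\Delta_{ah}=\Delta-a\,g(\nabla h,\nabla\,\cdot\,)$. The *Omori–Yau principle* holds for $\Delta_{ah}$ if every $\varphi\in C^2(\Sigma)$ that is bounded above admits points $x_j$ with
$$\varphi(x_j)\to\sup\varphi,\qquad |\nabla\varphi|(x_j)\to0,\qquad \limsup_j\Delta_{ah}\varphi(x_j)\le0 .$$
Without the gradient condition this is the *weak maximum principle*.

### Previous results

Chen and Qiu [CQ] proved that there are no complete $c$-translators when $M=\mathbb R^n$; see also [D, §4] and [XL]. Batista and de Lima [BL] studied curved $M$ with $H$ bounded. The strongest results we know are those of Ferrer, Martín and Sánchez [FMS]. They assume a *primary bound*:
$$H\le G(\rho),\qquad G>0\text{ continuous and nondecreasing},\qquad \int_0^\infty\frac{ds}{G(s)}=\infty. \tag{P}$$
For entire graphs and proper immersions, (P) implies completeness [FMS, §3.3]. For complete translators they prove the following.

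* [FMS, Theorem II] If $\operatorname{Sec}_M$ is bounded below and (P) holds, then the Omori–Yau principle holds for $\Delta_{ch}$.
* [FMS, Corollary I and §5] If moreover $\operatorname{Ric}_M\ge0$, then no such translator exists.

They can dispense with the restriction on the growth of $G$ when $\operatorname{Sec}_M\ge0$.

### New results

Our basic obstruction involves no curvature assumption and no upper bound on $H$. It also needs only an inequality in place of the soliton equation.

**Theorem 1.** *Suppose that*
$$\int_M e^{-cr}\,dV<\infty. \tag{V}$$
*Then every entire spacelike graph over $M$ with $H\ge c\Theta$ is incomplete. If the universal cover of $M$ satisfies* (V), *then every immersed spacelike hypersurface with $H\ge c\Theta$ is incomplete.*

A curve is *divergent* if it eventually leaves every compact set. For $p\in\Sigma$, let $\delta(p)$ be the infimum of the $g$-lengths of divergent curves starting at $p$. Thus $\Sigma$ is complete if and only if $\delta\equiv\infty$.

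**Theorem 2.** *Suppose that $\operatorname{Ric}_M\ge-(n-1)\kappa^2$ and $c>(n-1)\kappa$. Then $M\times\mathbb R$ contains no complete immersed spacelike hypersurface with $H\ge c\Theta$. Every properly immersed spacelike hypersurface with $H\ge c\Theta$ satisfies*
$$\delta(p)\le\frac{(1+n^{2/3})^{3/2}}{c-(n-1)\kappa}\qquad\text{for all }p\in\Sigma. \tag{2}$$
*In particular, $\operatorname{Ric}_M\ge0$ alone excludes complete translators of every speed.*

The last sentence is the nonexistence theorem of [FMS] without the sectional curvature bound and without (P). The thresholds in Theorems 1 and 2 are sharp.

**Theorem 3.** *Let $M=(\mathbb R^n,\,dr^2+f(r)^2g_{S^{n-1}})$ be smooth, with $f'/f$ bounded above or bounded below on $[1,\infty)$. Then $M\times\mathbb R$ contains a complete $c$-translator if and only if $\int_Me^{-cr}dV=\infty$. In particular, over the hyperbolic space of curvature $-\kappa^2$, complete $c$-translators exist exactly when $c\le(n-1)\kappa$.*

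We do not claim that the numerator in (2) is optimal. It is asymptotic to $n$, and we show in §4 that it cannot be replaced by anything smaller than $\pi n/4$.

The obstruction can also be localized to a single end.

**Theorem 4.** *Let $E$ be an unbounded component of the complement of a compact subset of $M$, with $\int_Ee^{-cr}dV<\infty$. If a complete entire spacelike graph satisfies $H\ge c\Theta$ over $E$, then*
$$\operatorname{vol}(E\setminus B_R)\le\int_{E\setminus B_R}\Theta\,dV=O(e^{-cR}).$$

So one end of infinite volume and subexponential growth excludes complete translating graphs of every speed, whatever the rest of $M$ looks like.

The last two theorems concern [FMS, Theorem II].

**Theorem 5.** *Let $\Sigma$ be a complete $c$-translator.*

(a) *Suppose that $\operatorname{Sec}_M$ is bounded below. Suppose that there is a $g$-Lipschitz function $\lambda$ with $0<\lambda\le1/H$ such that $\lambda^2g$ is complete; this holds under* (P). *Then every $\varphi\in C^2(\Sigma)$ that is bounded above admits points $x_j$ with*
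$$\varphi(x_j)\to\sup\varphi,\qquad (H|\nabla\varphi|)(x_j)\to0,\qquad\limsup_j\Delta\varphi(x_j)\le0.$$
*This one sequence is an Omori–Yau sequence for every $\Delta_{ah}$, $a\in\mathbb R$.*

(b) *If only $\operatorname{Ric}_M$ is bounded below and* (P) *holds, then the weak maximum principle holds for $\Delta_{ch}$.*

**Theorem 6.** *For every $\varepsilon>0$ there are a complete simply connected surface $M$ with Gauss curvature $|K+1|\le\varepsilon$, a complete entire $1$-translator over $M$, and a bounded smooth function $\varphi$ on it with $\Delta_h\varphi\ge\frac12$.*

Thus the growth hypothesis can be deleted from the nonexistence theorem of [FMS], but not from their maximum principle.

The proofs of Theorems 1 and 2 use no maximum principle. The vector field $X=\Theta Du$ may be arbitrarily large for $g_M$, but it always has length less than $1$ for $g$. Its flow is therefore complete on a complete graph. On the other hand, this flow strictly expands the measure $e^{-cr}dV$.

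Comparing the expansion of a flow with volume growth is a known idea. Alías, Caminha and do Nascimento [ACN] use it for vector fields that are bounded in the metric whose volume is controlled. Here we measure length in one metric and volume in another. A volume obstruction for translating graphs in Riemannian products appears in [CMR, Proposition 4.10].

## 2. The flow, and the proof of Theorem 1

### Reduction to graphs

For a spacelike immersion put $\hat g=\pi^*g_M=g+dh^2$. By (1),
$$g\le\hat g\le\Theta^2g. \tag{3}$$
The map $\pi:(\Sigma,\hat g)\to M$ is a local isometry. We may therefore regard $\Sigma$ as the entire graph of $h$ over $(\Sigma,\hat g)$, with the same $g$, $\Theta$ and $H$.

The metric $\hat g$ is complete if $g$ is. It is also complete if $F$ is proper, because then $F^*(g_M+dt^2)=\hat g+dh^2\le2\hat g$ is complete. In either case $\pi$ is a Riemannian covering.

### The flow

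Let $u:M\to\mathbb R$ be spacelike with $H\ge c\Theta$, and put $X=\Theta Du$. With $|\cdot|$ the norm of $g_M$, we have $g(X,X)=\Theta^2(|Du|^2-|Du|^4)$. Hence
$$|X|^2=\Theta^2-1,\qquad \operatorname{div}X\ge c\Theta,\qquad g(X,X)=|Du|^2<1. \tag{4}$$
Let $\phi_\tau$ be the local flow of $X$, and let $T(x)\in(0,\infty]$ be the forward lifetime of the orbit of $x$. An orbit with finite lifetime is divergent, and by (4) its $g$-length is at most $T(x)$. So
$$\delta(x)\le T(x). \tag{5}$$

**Lemma 7.** *Let $0<a\le c$, and suppose that the measure $dm=e^{-ar}dV$ is finite. Then $T<\infty$ almost everywhere. If $a<c$, then*
$$\int_MT\,dm\le\frac{m(M)}{\sqrt{c^2-a^2}}. \tag{6}$$

*Proof.* The map $\phi_\tau$ is a diffeomorphism from the open set $\{T>\tau\}$ onto its image. By Liouville's formula, its Jacobian at $x$ is $\exp\int_0^\tau(\operatorname{div}X)(\phi_sx)\,ds$. Also,
$$r(\phi_\tau x)\le r(x)+\int_0^\tau|X|(\phi_sx)\,ds.$$
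Changing variables, we get for every Borel set $Z\subset\{T>\tau\}$
$$m(\phi_\tau Z)\ge\int_Z\exp\Big(\int_0^\tau(c\Theta-a|X|)(\phi_sx)\,ds\Big)\,dm(x). \tag{7}$$

Take $Z=\{T=\infty\}$, so that $\phi_1Z\subset Z$. Since $c\Theta-a|X|>0$ everywhere and $m(Z)<\infty$, inequality (7) gives $m(\phi_1Z)>m(Z)$ unless $m(Z)=0$. Hence $m(Z)=0$.

Next, by (4),
$$(c\Theta-a|X|)^2=c^2-a^2+(c|X|-a\Theta)^2\ge c^2-a^2.$$
Applying (7) to $Z=\{T>\tau\}$ gives
$$m\{T>\tau\}\le e^{-\tau\sqrt{c^2-a^2}}\,m(M).$$
Integration in $\tau$ gives (6). ∎

*Proof of Theorem 1.* Lemma 7 with $a=c$, together with (5), shows that the graph is incomplete. In fact almost every forward orbit of $X$ is divergent and has finite $g$-length.

If $\Sigma$ is complete and immersed, then $\pi$ is a Riemannian covering. So the universal cover of $\Sigma$ is a complete entire graph over the universal cover of $M$, with $H\ge c\Theta$. This contradicts the first part. ∎

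## 3. Proofs of Theorems 2 and 4

*Proof of Theorem 2.* Suppose that $\Sigma$ is complete or properly immersed. We prove (2) in both cases, which in the first case is a contradiction. The manifold $(\Sigma,\hat g)$ is complete and has the same Ricci lower bound as $M$. So we may assume that $\Sigma$ is an entire graph over $M$ and that $p=o$.

Put $k=(n-1)\kappa$, fix $a\in(k,c)$, and let $dm=e^{-ar}dV$. Let $J(r,\xi)$ be the volume density in geodesic polar coordinates at $o$, defined up to the cut distance in the direction $\xi$. Laplacian comparison and the inequality $s\coth s\le1+s$ give
$$\partial_r\log J\le\frac{n-1}{r}+k .$$
Thus $J\le r^{n-1}e^{kr}$, so $m(M)$ and $\int r\,dm$ are finite. Moreover,
$$\partial_r\big(re^{-ar}J\big)\le\big(n-(a-k)r\big)e^{-ar}J.$$
The function $re^{-ar}J$ is nonnegative and vanishes at $r=0$. Integrating up to the cut distance and then over $\xi$, we obtain
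$$\int_Mr\,dm\le\frac{n}{a-k}\,m(M). \tag{8}$$

Since $g\le g_M$, inequality (5) gives $\delta(o)\le r(x)+T(x)$ for every $x$. Average this with respect to $m$ and use (6) and (8):
$$\delta(o)\le\frac n{a-k}+\frac1{\sqrt{c^2-a^2}}.$$
Choose $a=k+(c-k)\cos\alpha$, where $\alpha\in(0,\pi/2)$ and $\tan\alpha=n^{-1/3}$. Then
$$c^2-a^2\ge(c-k)^2-(a-k)^2=(c-k)^2\sin^2\alpha.$$
Therefore
$$\delta(o)\le\frac1{c-k}\Big(\frac n{\cos\alpha}+\frac1{\sin\alpha}\Big)=\frac{(1+n^{2/3})^{3/2}}{c-k}.\qquad∎$$

The next proof uses piecewise exponential weights, as in the decay estimates of Li and Wang [LiW].

*Proof of Theorem 4.* For large $R_0$, choose a smooth function $\chi:M\to[0,1]$ that is supported in $E$ and equals $1$ on $E\setminus B_{R_0}$. Then $d\chi$ has compact support. For $R_0<R<R'$ put
$$w=\exp\big(c\min\{r,\ R,\ R+R'-r\}\big).$$
This function is locally Lipschitz, is integrable on $E$, and satisfies $|Dw|\le cw$. Hence, almost everywhere on $E$,
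$$\operatorname{div}(wX)\ge cw(\Theta-|X|)\ge0 .$$
On $E\cap\{R<r<R'\}$ we have $w=e^{cR}$, so $\operatorname{div}(wX)\ge ce^{cR}\Theta$ there.

Since $g$ is complete, the functions $\eta_j=(1-\rho/j)_+$ have compact support. They increase to $1$, and $|X\eta_j|\le1/j$ almost everywhere because $g(X,X)<1$. The divergence theorem for the compactly supported Lipschitz field $\chi\eta_jwX$ gives
$$ce^{cR}\int_{E\cap\{R<r<R'\}}\eta_j\Theta\,dV\le\int_Me^{cr}|X\chi|\,dV+\frac1j\int_Ew\,dV.$$
The first integral on the right is finite and independent of $R$, $R'$ and $j$. Let $j\to\infty$ and then $R'\to\infty$. ∎

## 4. Sharpness

Rotational spacelike translators are well known; see [J] for Minkowski space. We need to determine when they are complete.

*Proof of Theorem 3.* Since $M$ is simply connected, necessity follows from Theorem 1.

For sufficiency, put $A=f^{n-1}$ and solve
$$\Phi'=c\sqrt{A^2+\Phi^2},\qquad\Phi(0)=0.$$
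The right side is globally Lipschitz in $\Phi$, so the solution exists on $[0,\infty)$. It is positive for $r>0$. Define $\theta>0$ by $\sinh\theta=\Phi/A$, and set $u(r)=\int_0^r\tanh\theta$. For $r>0$ we have $\Theta=\cosh\theta$ and $X=\sinh\theta\,\partial_r$, so $\operatorname{div}X=\Phi'/A=c\Theta$. Equivalently,
$$\theta'=c-(n-1)\frac{f'}f\tanh\theta. \tag{9}$$

Near $r=0$ the function $A$ is increasing, so $\Phi'\le c(A+\Phi)$ gives $\Phi\le cre^{cr}A$. Thus $\theta\to0$ as $r\to0$. It follows in turn that $\Phi'\sim cr^{n-1}$, that $\theta\sim cr/n$, and by (9) that $\theta'\to c/n$. So $u'/r$ and $u''$ both tend to $c/n$, and $u\in C^2(M)$. By elliptic regularity $u$ is a smooth entire $c$-translator.

Its metric is $g=\operatorname{sech}^2\theta\,dr^2+f^2g_{S^{n-1}}$. Suppose that $g$ is incomplete, so that $\int_0^\infty\operatorname{sech}\theta\,dr<\infty$. By (9) and the hypothesis on $f$, the derivative of $\operatorname{sech}\theta$ is bounded on one side on $[1,\infty)$. A nonnegative integrable function with this property tends to zero. Hence $\theta\to\infty$, and for large $r$
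$$0<\coth\theta-1\le\frac1{\sinh\theta}\le2\operatorname{sech}\theta .$$
Since $\big(\log(e^{-cr}\Phi)\big)'=c(\coth\theta-1)$, the function $e^{-cr}\Phi$ is bounded. So $e^{-cr}A=e^{-cr}\Phi/\sinh\theta$ is integrable, which is (V). Therefore the graph is complete whenever (V) fails.

For hyperbolic space, take $f=\kappa^{-1}\sinh\kappa r$. ∎

**The constant in (2).** Take $f(r)=r$. Then $\theta'>0$ near $0$. At a first zero of $\theta'$, equation (9) would give $\theta''=(n-1)r^{-2}\tanh\theta>0$, which is impossible. So $\theta$ is increasing, and
$$r^{n-1}\sinh\theta(r)=c\int_0^rs^{n-1}\cosh\theta(s)\,ds\le\frac{cr^n}n\cosh\theta(r).$$
Thus $\tanh\theta\le cr/n$, and
$$\delta(o)=\int_0^\infty\operatorname{sech}\theta\,dr\ge\int_0^{n/c}\sqrt{1-(cr/n)^2}\,dr=\frac{\pi n}{4c}.$$

For closed $M$, the critical speed characterizes hyperbolic manifolds.

**Corollary 8.** *Let $M$ be closed with $\operatorname{Ric}_M\ge-(n-1)$. Then $M\times\mathbb R$ contains a complete immersed translator of speed $n-1$ if and only if $M$ has constant curvature $-1$.*

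*Proof.* Let $v=\lim_{R\to\infty}R^{-1}\log\operatorname{vol}\tilde B_R$, where $\tilde B_R$ is a ball in the universal cover. Ledrappier and Wang [LW] proved that $v\le n-1$, with equality only if $M$ has constant curvature $-1$. If the translator exists, Theorem 1 gives $v\ge n-1$. Conversely, if $M$ is hyperbolic, project the translator of Theorem 3 from $\mathbb H^n\times\mathbb R$ to $M\times\mathbb R$. ∎

## 5. Proof of Theorem 5

**(a)** Under (P), take $\lambda=\int_\rho^{\rho+1}ds/G(s)$. This function is Lipschitz with constant $1/G(0)$, and $1/G(\rho+1)\le\lambda\le1/G(\rho)$. So it has the required properties.

Now let $\lambda$ be any function as in the statement. After multiplying it by a small constant, we may assume that its Lipschitz constant is at most $\frac12$.

Let $\operatorname{Sec}_M\ge-\kappa^2$. If $e_1,e_2\in T\Sigma$ are orthonormal, their projections to $M$ have Gram determinant $1+dh(e_1)^2+dh(e_2)^2\le\Theta^2$. Let $\mathcal A$ be the shape operator, with sign chosen so that $\operatorname{tr}\mathcal A=H$. For a unit vector $e$, the Gauss equation gives
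$$\operatorname{Ric}_\Sigma(e,e)\ge-(n-1)\kappa^2\Theta^2-Hg(\mathcal Ae,e)+|\mathcal Ae|^2\ge-C_0H^2, \tag{10}$$
where $C_0=(n-1)\kappa^2/c^2+\frac14$.

Fix $\varepsilon>0$, and let $d_\lambda$ be the distance of the complete metric $\lambda^2g$. Ekeland's variational principle [E] gives a point $p$ with
$$\varphi(p)\ge\sup\varphi-\varepsilon,\qquad\varphi\le\varphi(p)+\varepsilon\,d_\lambda(p,\cdot).$$
Put $\ell=\lambda(p)$ and $d=\operatorname{dist}_g(p,\cdot)$. On the compact ball $\{d\le\ell\}$ we have $\ell/2\le\lambda\le3\ell/2$. Hence, on this ball,
$$H\le2/\ell,\qquad\varphi\le\varphi(p)+\tfrac32\varepsilon\ell d.$$
So $\varphi-2\varepsilon d^2<\varphi(p)$ on $\{d=\ell\}$. The maximum of $\varphi-2\varepsilon d^2$ over the ball is therefore attained at a point $q$ with $d(q)<\ell$, and $\varphi(q)\ge\varphi(p)$.

By (10), $\operatorname{Ric}_\Sigma\ge-4C_0/\ell^2$ on the ball. Laplacian comparison gives
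$$\Delta d^2\le C_1:=2n+4\sqrt{(n-1)C_0}$$
there, in Calabi's sense of smooth upper support functions. The support functions at $q$ have gradient of length $2d(q)\le2\ell$. Consequently
$$\varphi(q)\ge\sup\varphi-\varepsilon,\qquad(H|\nabla\varphi|)(q)\le8\varepsilon,\qquad\Delta\varphi(q)\le2C_1\varepsilon.$$
Taking $\varepsilon=1/j$ gives the sequence. The last assertion follows from $H\ge c$ and $|\nabla h|\le H/c$.

**(b)** By (3) and (P), the ball $\{\rho<s\}$ lies in the concentric $\hat g$-ball of radius $sG(s)/c$. The metric $\hat g$ is complete with Ricci curvature bounded below, and $h$ is $1$-Lipschitz for $\hat g$. Since $dV_g\le dV_{\hat g}$, Bishop's volume comparison gives a constant $C$ with
$$2\pi\int_{\{\rho<s\}}e^{-ch}\,dV_g\le e^{CsG(s)}\qquad(s\ge1).$$

Consider the complete manifold $\Sigma\times S^1$ with metric $g+e^{-2ch}d\vartheta^2$. Its ball of radius $s$, centred over the base point of $\rho$, has volume at most $e^{CsG(s)}$. Its Laplacian acts as $\Delta_{ch}$ on functions of $\Sigma$.

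Grigor'yan's criterion [G, Theorem 9.1] says that a complete manifold is stochastically complete if its balls about some point have volume at most $e^{V(s)}$, where $V>0$ is increasing and $\int^\infty s\,ds/V(s)=\infty$. This applies with $V(s)=CsG(s)$. By [PRS], stochastic completeness is equivalent to the weak maximum principle for the Laplacian. Apply that principle to functions of $\Sigma$. ∎

## 6. Proof of Theorem 6

**Auxiliary functions.** Fix $N\ge100$. On $\mathbb R^2$, with coordinates $(x,y)$, define
$$Q=1+y^2+e^{-2x},\qquad q=N+\tfrac12\log Q,\qquad p=2q+x,\qquad S=p\log p.$$
Then $p=2N+\log\big(e^x(1+y^2)+e^{-x}\big)$. So $p$ is proper, $p\ge2N+|x|$, and $p\ge q\ge N$.

Put $Y=e^{-x}\partial_y$, $\omega=e^{-2x}/Q$ and $\sigma=y^2/Q$. Then $\omega+\sigma<1$, and
$$q_x=-\omega,\qquad q_{xx}=2\omega(1-\omega),\qquad(Yq)^2=\omega\sigma,\qquad Y^2q=\omega(1-2\sigma). \tag{11}$$

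Set
$$\beta(x,y)=\int_{-\infty}^xS(s,y)^{-2}\,ds.$$
We have $S^{-2}\le(2N+|x|)^{-2}$, and each $y$-derivative of $p$ of positive order is bounded. Hence $\beta$ is smooth and $\beta\le1/N$. Moreover,
$$|\partial_yS^{-2}|\le\frac8p\,S^{-2}|q_y|\le S^{-2}|q_y|,$$
and $|q_y|=|y|/Q$ is nondecreasing in $x$. Therefore
$$0<\beta\le1/N,\qquad|Y\beta|\le\beta\,|Yq|. \tag{12}$$

**The translator.** Define
$$g=S^{-2}\big(dx^2+e^{2x+2\beta}dy^2\big),\qquad g_M=g+dx^2.$$
The graph of $u=x$ over $M=(\mathbb R^2,g_M)$ is spacelike, with induced metric $g$ and height $h=x$. For a function $f$, write
$$\Gamma(f)=f_x^2+e^{-2\beta}(Yf)^2,\qquad Pf=f_{xx}+S^{-2}f_x+e^{-2\beta}\big(Y^2f-Y\beta\,Yf\big).$$
Since $\beta_x=S^{-2}$ and the dimension is two,
$$|\nabla f|^2=S^2\Gamma(f),\qquad\Delta f=S^2(Pf+f_x),\qquad\Delta_hf=S^2Pf.$$
In particular $\Delta h=1+S^2=1+|\nabla h|^2$. By (1), the graph is a $1$-translator.

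**Completeness.** By (11), $\Gamma(p)\le(1-2\omega)^2+4\omega\sigma\le1$. So the proper function $\log\log p$ is $1$-Lipschitz for $g$. Hence $g$ is complete, and so is $g_M\ge g$.

**Curvature.** Write $g_M=a^2dx^2+b^2dy^2$, with $a=\sqrt{1+S^{-2}}$ and $b=e^{x+\beta}/S$. In the frame $e_1=a^{-1}\partial_x$, $e_2=Se^{-\beta}Y$,
$$K=-\frac{e_1e_1b}b-\frac{e_2e_2a}a.$$
All error terms below are uniform on $\mathbb R^2$. By (11), the functions $p_x$, $p_{xx}$, $Yp$ and $Y^2p$ are bounded by $2$ in absolute value. So the same four derivatives of $\log S$ are $O(1/N)$. Consequently
$$a-1,\qquad a_x,\qquad(\log b)_x-1,\qquad(\log b)_{xx},\qquad S^2\,Ya,\qquad S^2\,Y^2a$$
are all $O(1/N)$. This gives $e_1e_1b/b=1+O(1/N)$. Using (12), it also gives
$$e_2e_2a=S^2e^{-2\beta}\big(Y^2a+(Y\log S-Y\beta)\,Ya\big)=O(1/N).$$
Thus $|K+1|\le\varepsilon$ for large $N$.

**The bounded function.** By (11), $q_{xx}+Y^2q=\omega(3-2\omega-2\sigma)\ge\omega$ and $|Y^2q|\le\omega$. Using (12) and $1-e^{-2\beta}\le2\beta$, we obtain
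$$Pq\ge\omega\,(1-S^{-2}-3\beta)\ge\omega/2.$$
We also have
$$Pp=2Pq+S^{-2},\qquad\Gamma(q)\le\omega,\qquad\Gamma(p)\ge1-4\omega.$$

Let $B(s)=1/\log s$ for $s\ge100$. Then $B'<0$, both $|B'|$ and $B''$ are decreasing, and
$$|B'(s)|\le\frac12,\qquad\frac1{(s\log s)^2}\le B''(s)\le\frac{2|B'(s)|}s.$$
The function $\varphi=B(p)-3B(q)$ is smooth and bounded. Since $p\ge q\ge100$,
$$\begin{aligned}
P\varphi&=\big(3|B'(q)|-2|B'(p)|\big)Pq-|B'(p)|S^{-2}+B''(p)\Gamma(p)-3B''(q)\Gamma(q)\\
&\ge\omega\big(\tfrac12|B'(q)|-7B''(q)\big)+B''(p)-\tfrac12S^{-2}\\
&\ge\omega\,|B'(q)|\Big(\frac12-\frac{14}q\Big)+\tfrac12S^{-2}\ \ge\ \tfrac12S^{-2}.
\end{aligned}$$
Hence $\Delta_h\varphi=S^2P\varphi\ge\frac12$. ∎

Taking products with $\mathbb R^{n-2}$ gives, in every dimension $n\ge2$, a complete translator over a base of bounded sectional curvature on which even the weak maximum principle for $\Delta_h$ fails.
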